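\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\medskip\noindent{\bf #1}\par\smallskip}
\newcommand{\bp}{\bar\phi}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Disappearance of the tunneling path in a Bose-Einstein condensate with attractive interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the saddle points of the imaginary-time path integral for a harmonically trapped condensate with attractive contact interaction, without trial functions or a Thomas-Fermi approximation. Just below the critical particle number $N_c$ we construct the bounce and find its action. When $N/N_c$ is small we prove that there is no bounce. In fact, below a fixed fraction of the barrier energy, the static condensate is the only saddle point with positive fields and bounded size, so that periodic instantons are absent as well. No symmetry of the path is assumed. The tunneling path that collective-coordinate theories predict for every $N<N_c$ thus ceases to exist at a nonzero value of $N/N_c$.
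\end{abstract}

\maketitle

\sect{1. Introduction}

Condensates with a negative scattering length $a$ have been trapped, and their collapse observed, in $^7$Li~\cite{Li} and $^{85}$Rb~\cite{Rb}. Zero-point motion holds off the attraction as long as the number of atoms $N$ stays below a critical value $N_c$. An energy barrier then separates the condensate from the collapsed states, and the decay is usually attributed to tunneling along a saddle point of the path integral. In this paper we ask whether that saddle point exists. We prove that it does just below $N_c$, and that it does not when $N/N_c$ is small.

Consider atoms of mass $m$ in a spherical trap of frequency $\omega$. We take $d_0=(\hbar/m\omega)^{1/2}$, $\omega^{-1}$ and $\hbar\omega$ as the units of length, time and energy, and normalize the field to unity. The only parameter left is
\[
g=4\pi N|a|/d_0 ,
\]
and numerically $N_c|a|/d_0\approx0.575$~\cite{Ruprecht,Huepe}. In imaginary time $\tau$ the field and its conjugate become independent functions $\phi$ and $\bp$~\cite{Levit,Freire}, with density $\rho=\bp\phi$. The Hamiltonian per particle is
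\begin{equation}
E=K+V-U,\qquad K=\frac12\int\nabla\bp\cdot\nabla\phi,\quad
V=\frac12\int r^2\rho,\quad U=\frac g2\int\rho^2 .
\end{equation}
Let $\phi_0$ be the metastable condensate, with density $\rho_0$, energy $E_0$ and chemical potential $\mu_0$. Relative to it, a closed history enters the path integral with the weight $e^{-S}$, where
\begin{equation}
S=N\int d\tau\left[\langle\bp,\partial_\tau\phi\rangle+E-E_0\right]
\label{action}
\end{equation}
and $\langle\,,\rangle$ is the scalar product of $L^2(\mathbb R^3)$. The semiclassical decay rate is proportional to $e^{-S}$, evaluated at the saddle point known as the bounce~\cite{Coleman}.

\sect{2. The saddle-point paths}

With $h=\frac12(-\nabla^2+r^2)$, the saddle-point equations are
\begin{equation}
-\partial_\tau\phi=(h-g\rho-\mu_0)\phi,\qquad
\partial_\tau\bp=(h-g\rho-\mu_0)\bp .
\label{gp}
\end{equation}
They conserve $\int\rho$ and $E$. A rescaling $(\phi,\bp)\to(c\phi,\bp/c)$, with $c=c(\tau)>0$, changes only the chemical potential, so nothing is lost in setting it equal to $\mu_0$.

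By a {\em path} we mean a solution defined for all real $\tau$, with $\phi,\bp>0$, $\int\rho=1$ and $V(\tau)$ bounded. The fields are taken to be continuously differentiable in $L^2$ and continuous in the domain $\mathcal D(h)$, which is an algebra of bounded functions. A path is {\em trivial} if both fields are multiples of $\phi_0$. A {\em bounce} is a nontrivial path whose fields, after a rescaling, tend to $\phi_0$ in $\mathcal D(h)$ as $\tau\to\pm\infty$. Its energy is $E_0$, and its action is computed with the rescaled fields. A solution that leaves $\phi_0$ and reaches a turning point $\phi=\bp$, where it could be continued in real time, extends to a bounce by reflection. A {\em periodic instanton} is a nontrivial path that is periodic after a rescaling.

Our main result is the following.

\smallskip
\noindent{\bf Theorem 1.} {\em There is a constant $\theta>0$ such that, for $0<g\le\theta$, every path with $E\le2\theta^2/g^2$ is trivial. In particular there is no bounce, since $E_0\le\frac32$, and there is no periodic instanton in this range of energies.}
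\smallskip

The power $g^{-2}$ is optimal. The unstable stationary state at the top of the barrier is a nontrivial path. As $g\to0$ it approaches, after scaling, the soliton of free space~\cite{Fukuizumi}, whose width is of order $g$ and whose energy is of order $g^{-2}$.

At the other end of the metastable range the opposite is true.

\smallskip
\noindent{\bf Theorem 2.} {\em For all sufficiently small $\delta=1-N/N_c>0$ there is a radial bounce. Up to time translation and rescaling, it is the only radial bounce that stays near the critical condensate. Its action is given by Eq.~(\ref{S}) below.}
\smallskip

Ueda and Huang~\cite{UH} approximated the tunneling path by a single real field, obtained an exponent for every $N<N_c$, and argued that the problem has no bounce. In Eqs.~(\ref{gp}), however, $\phi\equiv\bp$ is possible only for a static solution, and Theorem 2 shows that a bounce does exist near $N_c$. A Gaussian trial function~\cite{Stoof,UL} gives a bounce for every $N<N_c$, which Theorem 1 rules out. The closest earlier studies are the numerical solutions of Eqs.~(\ref{gp}) by Freire and Arovas~\cite{Freire}, for $0.6\le\mu_0\le1.2$, and by Skalski~\cite{Skalski}, who could not obtain a solution below about $0.95N_c$. Long-range forces are treated numerically in Ref.~\cite{Marquardt}. We know of no earlier proof of existence or nonexistence.

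Both proofs use the virial identity. Let $\mathcal A={\bf r}\cdot\nabla+\frac32$. Equations~(\ref{gp}) give $\dot V=-\langle\bp,\mathcal A\phi\rangle$ and
\[
\ddot V=-\langle\bp,[h-g\rho,\mathcal A]\phi\rangle=-2K+2V+3U=4V+U-2E .
\]
We invert $4-\partial_\tau^2$ on a long interval and let its length tend to infinity. The boundary terms vanish because $V$ is bounded, and the integral of $U\ge0$ converges monotonically. Hence every path obeys
\begin{equation}
4V(\tau)+\int_{-\infty}^{\infty}ds\,e^{-2|s|}\,U(\tau+s)=2E .
\label{virial}
\end{equation}
The virial argument is familiar from collapse in real time~\cite{Glassey}. Cirant and Ghilli~\cite{Cirant} applied it to equations of the form (\ref{gp}) in mean-field games, to exclude solutions with a strongly aggregated initial density. There the sign of the energy produces the contradiction. Our energies are positive, and a different mechanism is needed.

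\sect{3. The bounce near the critical number}

All functions in this section are real and radial. We first locate $N_c$. A positive stationary state $\psi=\sqrt g\,\phi$ solves $h\psi-\psi^3=\mu\psi$, with $g=\|\psi\|^2$, and is strictly decreasing in $r$~\cite{LiNi}. We call it stable if $L_+=h-3\psi^2-\mu$ is nonnegative on the functions orthogonal to $\psi$.

At a stable state $L_+$ is invertible. Indeed $L_+\psi=-2\psi^3$, so $L_+$ has exactly one negative eigenvalue, and a zero mode $\chi$ would have exactly one node $r_0$. It would be orthogonal to $\psi^3$. It would also be orthogonal to $\psi$, since otherwise some $\psi-c\chi\perp\psi$ would violate stability. But $\chi\psi[\psi^2-\psi^2(r_0)]$ has a fixed sign and cannot integrate to zero.

Through each stable state there therefore passes a unique analytic curve $\psi_\mu$, on which $g'(\mu)=2\langle\psi,L_+^{-1}\psi\rangle$. The states remain positive, being ground states of $h-\psi_\mu^2$. By the Vakhitov-Kolokolov criterion~\cite{VK}, they are stable exactly when $g'\le0$.

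Follow this curve from the oscillator ground state at $\mu=\frac32$ toward smaller $\mu$, as long as it is stable. This defines $\phi_0$. Since $dE/dg=-U/g$, we have $E_0\le\frac32$. Equation~(\ref{virial}) then bounds $V$, $U$, $K$ and $\mu=E-U$. The bound on $V$ keeps $\int\rho^2$ away from zero, so $g$ is bounded as well. The equation now bounds $\phi_0$ in $\mathcal D(h^2)$, which is compactly embedded in $\mathcal D(h)$. Thus the branch ends in a stable state $\phi_c$, with parameters $\mu_c$ and $g_c$, through which it continues analytically and at which $g'$ changes sign:
\begin{equation}
\delta=1-g/g_c=A(\mu-\mu_c)^{2k}+\cdots,\qquad A>0,\quad k\ge1 .
\label{fold}
\end{equation}
At this point we put
\[
L_-=h-g_c\phi_c^2-\mu_c,\qquad f=\partial_\mu\phi=L_+^{-1}\phi_c,\qquad M=\langle f,L_-^{-1}f\rangle .
\]
Here $f\perp\phi_c$, and $L_-$ is strictly positive on $\phi_c^\perp$, so $M>0$.

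To remove the freedom of rescaling, write $\phi=c(\phi_c+\xi)$ and $\bp=c^{-1}(\phi_c+\zeta)/(1+\langle\xi,\zeta\rangle)$, with $\xi,\zeta\perp\phi_c$. With $H=h-g\rho$, Eqs.~(\ref{gp}) become
\begin{align}
\dot\xi&=-H(\phi_c+\xi)+\langle\phi_c,H(\phi_c+\xi)\rangle(\phi_c+\xi),\nonumber\\
\dot\zeta&=H(\phi_c+\zeta)-\langle\phi_c,H(\phi_c+\zeta)\rangle(\phi_c+\zeta),
\end{align}
together with $\dot c/c=\mu_0-\langle\phi_c,H(\phi_c+\xi)\rangle$. The system is reversible under $\xi\leftrightarrow\zeta$, $\tau\to-\tau$, and its nonlinear terms are analytic on $\mathcal D(h)$.

In terms of $u=(\xi+\zeta)/2$ and $p=(\zeta-\xi)/2$, the linear part at $\delta=0$ is $\dot u=L_-p$, $\dot p=\Pi L_+u$, where $\Pi$ projects on $\phi_c^\perp$. This is a bounded perturbation of a self-adjoint operator with compact resolvent. Its spectrum is thus discrete, and its resolvent is $O(|\lambda|^{-1})$ for large imaginary $\lambda$. Its eigenvalues are real, because $\lambda^2\langle u,L_-^{-1}u\rangle=\langle u,L_+u\rangle\ge0$. At zero there is one Jordan chain, $(f,0)$ and $(0,L_-^{-1}f)$, which cannot be extended because $M\ne0$.

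These are the hypotheses of the center manifold theorem in Hilbert space~\cite{Haragus}. For small $\delta$ it provides a locally invariant surface, of any prescribed finite smoothness, that contains every solution remaining small for all $\tau$ and that respects the reversal. At the origin the surface is tangent to $(u,p)=(xf,\,yL_-^{-1}f)$. In the coordinates $x,y$, reversibility and the quadratic part $\langle u,L_+u\rangle-\langle p,L_-p\rangle$ of the energy give
\begin{equation}
\dot x=[1+o(1)]\,y,\qquad E=\mathcal V(x,\delta)-[M+o(1)]\,y^2 ,
\label{reduced}
\end{equation}
where $o(1)$ denotes smooth functions that vanish at $x=y=\delta=0$. Dividing $\dot E=0$ by $y$ shows that the equilibria are the critical points of $\mathcal V$ on the line $y=0$. They are the stationary states (\ref{fold}), and so lie on a curve $\delta=\delta_s(x)=Ax^{2k}+\cdots$. At the origin
\[
\partial_\delta\partial_x\mathcal V=2g_c\langle\phi_c^3,f\rangle=-\langle L_+\phi_c,f\rangle=-1 ;
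\]
the displacement of the surface with $\delta$ does not contribute, since $\Pi L_+f=0$. Consequently
\begin{equation}
\partial_x\mathcal V=[1+o(1)]\,[\delta_s(x)-\delta] .
\end{equation}

The condensate is the nondegenerate minimum $x_0\simeq(\delta/A)^{1/2k}$. The potential $\mathcal V$ returns to the value $E_0$ at $x_1\simeq z_kx_0$, where $z_k<-1$ is the negative root of $F_k(z)=\int_z^1(1-t^{2k})\,dt$. By Eq.~(\ref{reduced}), the level set $E=E_0$ consists of a loop from $x_0$ to $x_1$ and back, with no other equilibrium on it, and of two arcs that leave the neighborhood. The loop is the bounce, and it is unique.

It remains to check positivity. Both $\|\rho-\rho_0\|_\infty$ and $\dot c/c$ decay exponentially as $|\tau|\to\infty$. The propagator of the first of Eqs.~(\ref{gp}) from $\tau'$ to $\tau$ is therefore bounded uniformly in $\tau'$, and it improves positivity. Since $\phi(\tau')$ tends to a positive multiple of $\phi_0$ as $\tau'\to-\infty$, we get $\phi>0$. The same holds for $\bp$. This argument also shows that positivity is automatic for any real bounce with exponential tails.

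The action is $N\oint\langle\zeta,d\xi\rangle/(1+\langle\xi,\zeta\rangle)$. By Stokes' theorem it equals $2N[M+o(1)]$ times the area of the loop in the $(x,y)$ plane:
\begin{equation}
S=[4+o(1)]\,N\,(M\delta)^{1/2}\left(\frac\delta A\right)^{3/4k}\int_{z_k}^1dz\,\sqrt{F_k(z)} .
\label{S}
\end{equation}
This proves Theorem 2. Numerical work indicates that $k=1$~\cite{Huepe}. In that case $S\simeq\frac{48}5NM^{1/2}A^{-3/4}\delta^{5/4}$, with the power first obtained by Ueda and Leggett~\cite{UL} from a Gaussian trial function.

\sect{4. World lines and the limit on compression}

We now drop radial symmetry. Every path defines a probability distribution for the world line $X_\tau$ of one atom. On an interval $[\tau_1,\tau_2]$, give Brownian curves with uniformly distributed starting points the weight
\begin{equation}
\phi(X_{\tau_1},\tau_1)\,
\exp\left\{-\int_{\tau_1}^{\tau_2}d\tau\left[\tfrac12|X_\tau|^2-g\rho(X_\tau,\tau)-\mu_0\right]\right\}
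\bp(X_{\tau_2},\tau_2).
\label{P}
\end{equation}
By the Feynman-Kac formula these weights form a consistent family of probability measures $P$, and $X_\tau$ has the density $\rho(\cdot,\tau)$. We write $\Ex$ for the expectation. If a nonnegative term is deleted from the exponent, the result is a measure of mass at most one. Given its end points, the curve is then a bridge in the remaining potential. This holds whatever $\phi$ and $\bp$ may be.

A first consequence is valid for every $g$. For a bridge in the harmonic potential, the position at times $u$ and $v$ from the two ends is Gaussian, with variance $(\coth u+\coth v)^{-1}$ in each coordinate. Deleting $g\rho$ on $[\tau-t,\tau+t]$, we find
\[
\Ex\left[\rho(X_\tau,\tau)\,e^{-\int_{\tau-t}^{\tau+t}g\rho(X_s,s)\,ds}\right]\le(\pi\tanh t)^{-3/2}.
\]
Jensen's inequality turns this into $\int\rho\ln\rho\le2\int_{\tau-t}^{\tau+t}U\,ds-\frac32\ln(\pi\tanh t)$. We average over $t$ with the weight $2e^{-2t}$, under which $\ln\coth t$ has mean $2\ln2$, and use Eq.~(\ref{virial}). Define the width $\ell$ by $\int\rho\ln\rho=-\frac32\ln(\pi e\ell^2)$, which is its usual meaning for $\rho\propto e^{-r^2/\ell^2}$. The result is
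\begin{equation}
\ell(\tau)\ge\tfrac12\,e^{-1/2-4E/3}.
\label{width}
\end{equation}
Every bounce therefore has $\ell\ge\frac12e^{-5/2}>0.041$ at all times.

The Gaussian trial energy is $\frac34(\ell^{-2}+\ell^2)-(N|a|/d_0)(2\pi)^{-1/2}\ell^{-3}$~\cite{Stoof,Freire}. For $N|a|/d_0\le0.075$, or about $0.13N_c$, it still exceeds $\frac32$ at $\ell=0.041$. In this range the Gaussian bounce passes through densities that no true bounce can attain.

The bound (\ref{width}) does not exclude bursts in which a small part of the cloud is compressed, possibly many times and in many places. The idea for these is as follows. The virial identity limits the attraction collected by an average world line. At weak coupling, a world line must collect a large amount to pay for entering a burst. Few world lines can then take part, and they are too few to sustain the deviation from $\phi_0$.

\sect{5. Counting the bursts}

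From now on $g\le\theta$ and $E\le2\theta^2/g^2$, with $\theta$ small. The letter $C$ denotes constants independent of the path, of $g$ and $\theta$, and of the parameters $\kappa$ and $T$ below. Points of $\mathbb R^3$ are written $x,y,z$. We put
\[
h_0=h-g\rho_0-\mu_0\ge0,\qquad w(x)=1+|x|^2,\qquad \Omega(y,z)=w(y)+w(z).
\]
Let $G_t$ be the kernel of $e^{-th_0}$, and $k_t(x,y)=G_t(x,y)/[\phi_0(x)\phi_0(y)]$. As $g\to0$, $\phi_0$ tends in $\mathcal D(h^2)$ to the oscillator ground state $\gamma$, while $\mu_0$ and $E_0$ are $\frac32+O(g)$. Hence $w\rho_0$, $\int w^2\rho_0$ and the second derivatives of $\rho_0$ are uniformly bounded. Moreover $G_t$ is the Mehler kernel of $h-\frac32$, up to a factor $e^{O(gt)}$. We need four properties of it.

(a) For $0<u\le5$ and $1\le v\le5$, the bridge density $G_u(x,y)G_v(y,z)/G_{u+v}(x,z)$ is at most $Cu^{-3/2}$. This follows from the variance quoted in Sec.~4.

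(b) For $0<u\le1$ we have $-\nabla_y^2G_u(x,y)\le(C/u)\,G_u(x,y)$, an inequality of Li-Yau type~\cite{LiYau}. To see it, write $G_u$ as a Feynman-Kac average over Brownian bridges added to the straight line from $x$ to $y$. The potential has bounded second derivatives, so each term of the average, multiplied by $e^{C|y|^2/u}$, is log-convex in $y$. Averaging preserves log-convexity. Thus $\nabla^2G_u/G_u\ge\nabla^2\ln G_u\ge-C/u$.

(c) We have $\int k_t(x,y)w(y)\rho_0(y)\,dy\le\int w\rho_0+e^{-2t}|x|^2+Cg$. Indeed, $R=\phi_0/\gamma$ obeys
\[
(r^2\gamma^2R')'=-2r^2\gamma^2R\,(g\rho_0+\mu_0-\tfrac32).
\]
The last factor is decreasing, and $r^2\gamma^2R'$ vanishes at $0$ and at $\infty$, so $R'\le0$. The diffusion with transition density $k_t\rho_0$ has the generator $\frac12\nabla^2+\nabla\ln\phi_0\cdot\nabla$, which therefore maps $r^2$ to at most $3-2r^2$. Its mean square radius is then at most $e^{-2t}|x|^2+\frac32$, while $\int r^2\rho_0=\frac32+O(g)$.

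(d) Given $\kappa>0$, we can take first $T$ large and then $\theta$ small, so that $k_T(x,y)\ge1-\kappa$ and $k_t(x,y)\le1+\kappa$ whenever $t\ge T$ and $w(x),w(y)\le1/\kappa$. For $t=T$ this follows from the Mehler formula. For larger $t$ we use $k_t(x,y)^2\le k_t(x,x)k_t(y,y)$ and the fact that $k_t(x,x)$ is nonincreasing in $t$.

We measure the deviation of a path from the condensate by how far the product of its fields falls short:
\begin{equation}
c_t(y,z;\tau)=e^{-\sigma t}\,\frac{\phi(y,\tau)\,\bp(z,\tau+t)}{\phi_0(y)\,\phi_0(z)},\qquad
D(t)=\sup_{y,z,\tau}\frac{[1-c_t(y,z;\tau)]_+}{\Omega(y,z)}\le\frac12 .
\end{equation}
Here $t\ge0$, $\eta=\rho-\rho_0$ and $\sigma=g\sup_{x,\tau}\eta_-$, the subscripts $\pm$ denoting positive and negative parts. Differences from the condensate values are denoted by $\Delta$. Let
\[
q=D(0)+(\Delta E)_+ ,
\]
so that $g^2q\le2\theta^2$. If $q=0$, then $c_0\ge1$, and normalization gives $c_0(y,y;\tau)=1$. These two facts force $\phi/\phi_0$ and $\bp/\phi_0$ to be constant in space, and the path is trivial. We assume $q>0$ and seek a contradiction.

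Since $\eta_-\le2D(0)w\rho_0$ and $\int\eta=0$,
\begin{equation}
\|\eta\|_1\le CD(0),\qquad \sigma\le CgD(0),\qquad \Delta V\ge-CD(0),\qquad \Delta U\ge Q-CD(0),
\label{first}
\end{equation}
where $Q=\frac g2\int\eta^2$. Subtracting from Eq.~(\ref{virial}) its static version, we obtain for all $\tau$
\begin{equation}
\Delta V(\tau)\le\tfrac12\Delta E+CD(0),\qquad \int_\tau^{\tau+1}Q\,ds\le Cq .
\label{second}
\end{equation}

Put $W=g\eta+\sigma\ge0$, and $Y_J=\int_JW(X_\tau,\tau)\,d\tau$ for an interval $J$. Choose the origin of time arbitrarily, and let $Y=Y_{[-2,3]}$. Because $\int W\rho=2Q+g\int\rho_0\eta+\sigma$, we have
\begin{equation}
\Ex Y\le Cq .
\label{EY}
\end{equation}
Call a time $\tau\in[0,1]$ {\em quiet} if $\int_\tau^{\tau+v}Q\,ds\le\Lambda qv$ for all $0<v\le2$. The quiet times form a closed set. By Eq.~(\ref{second}) and the Hardy-Littlewood maximal inequality, its measure is at least $\frac12$ for a suitable constant $\Lambda$.

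On each world line we now place Poisson {\em marks}, at the rate $W(X_\tau,\tau)$. A {\em chain} is a sequence of marks $t_1<\dots<t_j$ in $[-1,2]$ such that every interval $[t_i,t_{i+1}]$ contains a quiet time. Let $n$ be the length of the longest chain, with $n=0$ if there are no marks. Roughly speaking, $Y$ counts marks, while $n$ counts bursts. We claim that
\begin{equation}
\Ex\, n\le C\epsilon q,\qquad \epsilon=1/\ln(1/\theta).
\label{count}
\end{equation}

To prove this, consider $\tilde P=e^{-Y}P$, a mixture of $h_0$-bridges of total mass at most one. The quantity $\tilde P(n\ge j)$ is at most the expected number of chains of length $j$. That number is the integral of $\prod_iW(X_{t_i},t_i)$ over $\tilde P$ and over the admissible times. We condition on the end points and integrate out the marks one by one, beginning with the last.

Given the world line up to time $t$, its position at $t'=t+u\le2$ has, by (a), a density bounded by $Cu^{-3/2}$. The $L^2$ norm of that density is at most $Cu^{-3/4}$. The conditional mean of $W$ at $t'$ is thus at most
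\[
\sigma+C\min\left\{g\,u^{-3/2},\ u^{-3/4}\sqrt{gQ(t')}\right\}.
\]
For $t'$ to follow $t$ in a chain, we need $t'=t_*+v$, where $t_*$ is the first quiet time not earlier than $t$, and $0\le v\le u$. Quietness and the Schwarz inequality give $\int_0^v\sqrt{Q(t_*+s)}\,ds\le v\sqrt{\Lambda q}$. We use the second entry of the minimum for $v<v_0=(g/\theta)^2$, and the first for $v>v_0$. The integral over $t'$ is then at most
\[
C\left(g+\sqrt{gq}\;v_0^{1/4}+g\,v_0^{-1/2}\right)\le C\sqrt\theta .
\]
The first mark lies at least one time unit from both ends. It contributes at most $C(\sigma+g\sup_\tau\|\eta\|_1)\le Cgq$. Hence
\[
\tilde P(n\ge j)\le Cgq\,(C\sqrt\theta)^{\,j-1}.
\]
Finally, $\lambda n\le Y+e^{\lambda n-Y}{\bf 1}_{n\ge1}$ for any $\lambda>0$. With $e^\lambda=\theta^{-1/4}$ and Eq.~(\ref{EY}), this yields
\[
\lambda\,\Ex\, n\le\Ex Y+\sum_{j\ge1}e^{\lambda j}\tilde P(n\ge j)\le Cq ,
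\]
which is Eq.~(\ref{count}). In particular, an interval of length $t\ge1$ contains a mark with probability at most $Ct\epsilon q$.

\sect{6. Absence of the tunneling path}

We use Eq.~(\ref{count}) to show that both parts of $q$ are small compared with $q$.

{\em The fields.} The argument is a version of the minorization method of Doeblin and Harris~\cite{Meyn}. For $J=[\tau,\tau+t]$, the end points of the world line are distributed under $e^{-Y_J}P$ according to
\[
\nu=c_t\,\nu^0,\qquad \nu^0(dy,dz)=\phi_0(y)G_t(y,z)\phi_0(z)\,dy\,dz .
\]
We write $\nu(F)$ for $\int F\,d\nu$. Both marginals of $\nu^0$ equal $\rho_0$. Those of $\nu$ are bounded by $\rho$ at the two end times, and $1-\nu(1)$ is the probability of a mark in $J$. Split $\nu-\nu^0=\nu_+-\nu_-$ into its positive and negative parts. Using $\nu(1)\le1$ and $\int w\eta=2\Delta V\le Cq$, we find
\begin{equation}
\nu_-\le D(t)\,\Omega\,\nu^0,\qquad \nu_+(1)\le CD(t),\qquad \nu_+(\Omega)\le C[q+D(t)] .
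\label{nu}
\end{equation}

Fix $\kappa$, and take $T\ge1$ and $\theta$ as in (d), with also $e^{-2T}\le\kappa$ and $\theta\le\kappa$. Since $W\ge0$, Eqs.~(\ref{gp}) imply
\[
\phi(\tau)\ge e^{-T(h_0+\sigma)}\phi(\tau-T),\qquad
\bp(\tau+t)\ge e^{-T(h_0+\sigma)}\bp(\tau+t+T).
\]
Let $\nu$ now refer to the interval $[\tau-T,\tau+t+T]$, with end points $y',z'$. The product of the two inequalities reads
\[
c_t(y,z;\tau)\ge\nu(\mathcal K),\qquad
\mathcal K=\frac{k_T(y,y')\,k_T(z,z')}{k_{t+2T}(y',z')} .
\]
Since $\nu^0(\mathcal K)=1$, it follows that
\begin{equation}
1-c_t\le[1-\nu(1)]+\nu_+(1-\mathcal K)+\nu_-(\mathcal K-1).
\label{three}
\end{equation}

Abbreviate $\Omega=\Omega(y,z)$, $\Omega'=\Omega(y',z')$ and $D'=D(t+2T)$. We have $1-\mathcal K\le\kappa(\Omega+\Omega')$ everywhere. This is trivial if $w>1/\kappa$ at one of the four points, and otherwise (d) gives $\mathcal K\ge1-3\kappa$. By Eq.~(\ref{nu}), the second term in Eq.~(\ref{three}) is at most $C\kappa\Omega(q+D')$. The third is at most
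\[
D'\,\nu^0\big(\Omega'(\mathcal K-1)_+\big)
=D'\left[\nu^0\big(\Omega'(\mathcal K-1)\big)+\nu^0\big(\Omega'(1-\mathcal K)_+\big)\right]\le C\kappa\Omega D' ,
\]
where (c) bounds the first term in the bracket. Altogether,
\[
D(t)\le C(t+2T)\epsilon q+C\kappa\,[q+D(t+2T)] .
\]
We take $\kappa$ so small that $C\kappa\le\frac12$, and iterate. Since $D\le\frac12$, the remainder tends to zero, and
\begin{equation}
D(0)+D(2)\le C(\kappa+T\epsilon)\,q .
\label{D}
\end{equation}

{\em The energy.} Because $E$ is conserved, it is enough to bound it at one instant. For $\tau\in[0,1]$, Duhamel's formula gives
\[
\phi(\tau)=\int_0^1\Phi_s\,ds+\Phi_1,\qquad
\Phi_s=e^{-s(h_0+\sigma)}(W\phi)(\tau-s)\ \ (s<1),\qquad
\Phi_1=e^{-(h_0+\sigma)}\phi(\tau-1).
\]
There is a similar expansion of $\bp(\tau)$ in functions $\bar\Phi_{s'}$, built from the later times $\tau+s'$. By Eq.~(\ref{P}), $\langle\bar\Phi_{s'},\Phi_s\rangle$ is the joint distribution of the time $s$ since the last mark and the time $s'$ until the next, both cut off at $1$. We insert the expansions in $K=\frac12\langle\nabla\bp,\nabla\phi\rangle$. The integrals converge absolutely, since $\|\nabla e^{-sh_0}\|\le Cs^{-1/2}$.

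The term $s=s'=1$ equals $\nu(B/G_2)$, where $\nu$ belongs to $[\tau-1,\tau+1]$ and $B$ is the kernel of $-\frac12e^{-h_0}\nabla^2e^{-h_0}$. With $\nu^0$ in place of $\nu$ it would be the kinetic energy of the condensate. By (b), $B/G_2\le C$. Also $\nu^0(\Omega|B|/G_2)\le C$ by the Schwarz inequality, because $B$ has a bounded Hilbert-Schmidt norm. By Eq.~(\ref{nu}), this term contributes at most $CD(2)$ to $\Delta K$.

In every other term we move both derivatives to the factor with the larger time, and apply (b). This gives
\[
\Delta K(\tau)\le CD(2)+C\,\Gamma(\tau),\qquad
\Gamma(\tau)=\Ex\left[\frac{{\bf 1}_{\min(s,s')<1}}{s+s'}\right].
\]
For a fixed set of marks, integrate the quantity in brackets over the quiet times $\tau$. If $s,s'<1$, then $s+s'$ is the length of the gap between consecutive marks that contains $\tau$. Each such gap contributes at most $1$. At most $n-1$ gaps contain a quiet time, because the first mark and the right ends of these gaps form a chain. The times at which exactly one of $s,s'$ equals $1$ contribute at most $1$ in all, and occur only if $n\ge1$. The integral is therefore at most $n$.

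By Eq.~(\ref{count}) there is then a quiet time at which $\Gamma\le C\epsilon q$. At that time, Eqs.~(\ref{first}) and (\ref{second}) give
\[
\Delta E=\Delta K+\Delta V-\Delta U\le\tfrac12\Delta E+C[D(0)+D(2)+\epsilon q].
\]
Combining this with Eq.~(\ref{D}), we arrive at
\begin{equation}
q\le C(\kappa+T\epsilon)\,q .
\end{equation}
We choose first $\kappa$, then $T$, and then $\theta$, so that the coefficient on the right is less than one. This contradicts $q>0$, and proves Theorem 1.

\sect{7. Outlook}

The couplings that admit a bounce have an infimum $g_*$ with $0<g_*<g_c$. Several questions remain.

(1) We have not computed $g_*$. The proof requires $\ln(1/\theta)$ to be large, and would give only a very small lower bound. A numerical continuation from $N_c$ could show whether the bounce merges with a second solution or becomes singular, and whether this explains the difficulty met in Ref.~\cite{Skalski}. Equations~(\ref{virial}) and (\ref{width}) provide exact checks on such a calculation.

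(2) At finite temperature, put $\phi=\sqrt\rho\,e^{-\vartheta}$ and $\bp=\sqrt\rho\,e^{\vartheta}$. Over a period $\beta$ the first term of Eq.~(\ref{action}) equals $N\int d\tau\int\rho|\nabla\vartheta|^2\ge0$~\cite{Skalski}. For $g\le\theta$, every periodic instanton thus has $S\ge N\beta(2\theta^2/g^2-\frac32)$. At no temperature can it lower the exponent of thermal activation by more than a constant factor.

(3) Theorem 1 does not say that the condensate is stable, and it does not cover complex saddle points. The situation resembles that of massive $\phi^4$ theory in four dimensions, where a scaling argument forbids the bounce and the action decreases as the trial configuration shrinks~\cite{Derrick,Affleck}. We expect the decay at small $N/N_c$ to involve a small part of the cloud, at distances where the range of the force matters. We have not derived its rate. What is established is that this rate cannot come from a real, positive saddle-point path of the contact model.

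\begin{thebibliography}{99}
\bibitem{Li} C. C. Bradley, C. A. Sackett, and R. G. Hulet, Phys. Rev. Lett. {\bf 78}, 985 (1997); J. M. Gerton, D. Strekalov, I. Prodan, and R. G. Hulet, Nature {\bf 408}, 692 (2000).
\bibitem{Rb} J. L. Roberts {\it et al.}, Phys. Rev. Lett. {\bf 86}, 4211 (2001).
\bibitem{Ruprecht} P. A. Ruprecht, M. J. Holland, K. Burnett, and M. Edwards, Phys. Rev. A {\bf 51}, 4704 (1995).
\bibitem{Huepe} C. Huepe, S. M\'etens, G. Dewel, P. Borckmans, and M. E. Brachet, Phys. Rev. Lett. {\bf 82}, 1616 (1999).
\bibitem{Levit} S. Levit, J. W. Negele, and Z. Paltiel, Phys. Rev. C {\bf 22}, 1979 (1980).
\bibitem{Freire} J. A. Freire and D. P. Arovas, Phys. Rev. A {\bf 59}, 1461 (1999); cond-mat/9803280.
\bibitem{Coleman} S. Coleman, Phys. Rev. D {\bf 15}, 2929 (1977).
\bibitem{Fukuizumi} R. Fukuizumi and M. Ohta, Differential Integral Equations {\bf 16}, 691 (2003).
\bibitem{UH} M. Ueda and K. Huang, {\it Fate of a Bose-Einstein condensate with attractive interaction}, cond-mat/9807359.
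\bibitem{Stoof} H. T. C. Stoof, J. Stat. Phys. {\bf 87}, 1353 (1997).
\bibitem{UL} M. Ueda and A. J. Leggett, Phys. Rev. Lett. {\bf 80}, 1576 (1998).
\bibitem{Skalski} J. Skalski, {\it Instantons and radial excitations in attractive Bose-Einstein condensates}, physics/0111178.
\bibitem{Marquardt} K. Marquardt, P. Wieland, R. H\"afner, H. Cartarius, J. Main, and G. Wunner, arXiv:1212.1316.
\bibitem{Glassey} R. T. Glassey, J. Math. Phys. {\bf 18}, 1794 (1977).
\bibitem{Cirant} M. Cirant and D. Ghilli, {\it Existence and non-existence for time-dependent mean field games with strong aggregation}, arXiv:2011.00798.
\bibitem{LiNi} Y. Li and W.-M. Ni, Commun. Partial Differential Equations {\bf 18}, 1043 (1993).
\bibitem{VK} N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. {\bf 16}, 783 (1973).
\bibitem{Haragus} M. Haragus and G. Iooss, {\it Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems} (Springer, London, 2011), Chap.~2.
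\bibitem{LiYau} P. Li and S.-T. Yau, Acta Math. {\bf 156}, 153 (1986).
\bibitem{Meyn} S. P. Meyn and R. L. Tweedie, {\it Markov Chains and Stochastic Stability} (Springer, London, 1993).
\bibitem{Derrick} G. H. Derrick, J. Math. Phys. {\bf 5}, 1252 (1964).
\bibitem{Affleck} I. Affleck, Nucl. Phys. B {\bf 191}, 429 (1981).
\end{thebibliography}

\end{document}
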